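\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\vep}{\varepsilon}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Capm}{{\rm Cap}_{\omega,m}}
\newcommand{\EcXo}{\mathcal{E}(X,\omega,m)}

\begin{document}
\title[An Alexandrov-Fenchel inequality for Hessian measures]{An Alexandrov-Fenchel inequality for mixed Hessian measures and non-uniqueness on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the densities of mixed complex Hessian measures satisfy the Alexandrov-Fenchel inequality almost everywhere, for singular potentials and any Hermitian metric. This strengthens the mixed Hessian inequalities of Dinew-Lu and of Sun, also in the Monge-Amp\`ere case. We then show that the uniqueness theorem of Dinew-Lu does not extend to Hermitian manifolds: it fails for smooth solutions of a Monge-Amp\`ere equation on $\PP^3$ whose density is positive almost everywhere.
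\end{abstract}

\maketitle

\section{Introduction}
Since Yau's work \cite{Y78}, the study of complex Monge-Amp\`ere and Hessian equations has relied on algebraic inequalities for Hermitian matrices. For weak solutions the entries of these matrices are measures, and their nonlinear expressions may live on sets of volume zero. It is then a real question which inequalities survive. The answer is known for G{\aa}rding's inequality
\begin{equation}\label{eq: old}
\gamma_i^m\wedge\omega^{n-m}\geq f_i\mu\ \ \forall i\quad\Longrightarrow\quad
\gamma_1\wedge\cdots\wedge\gamma_m\wedge\omega^{n-m}\geq(f_1\cdots f_m)^{1/m}\mu .
\end{equation}
For $m=n$ it was proved by Ko{\l}odziej \cite{Kol03} when $\mu$ is a volume form, and by Dinew \cite{Din09a} for measures vanishing on pluripolar sets. Dinew and Lu \cite{DL15} obtained it for all $m$ when $\omega$ is K\"ahler, and deduced uniqueness in the class $\EcXo$.

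A potential theory for Hessian equations is now available for Hermitian metrics as well (see \cite{KN16,KN23,KN25,GL23}). In this setting \eqref{eq: old} was proved for absolutely continuous measures in \cite{PSWZ25}. Sun \cite{Sun25} proved it for bounded potentials and measures that are absolutely continuous with respect to the Hessian measure of a bounded function. A real version appears in \cite{Le26}.

Inequality \eqref{eq: old} is of Brunn-Minkowski type: it bounds a mixed measure by pure ones. The finer inequalities of Alexandrov-Fenchel type compare mixed quantities with each other. They are known for smooth forms and for cohomology classes (see \cite{Ga59,Gr90,Xi21,Li26}), and there are related results for total masses of currents \cite{LN22}. In this note we prove them for the measures themselves. Below, an $m$-positive current is, for instance, $dd^cu$ with $u$ $m$-subharmonic, or $\omega+dd^cu$ with $u$ $\omega$-$m$-subharmonic. Products of currents with unbounded potentials are taken in the non-$m$-polar sense.

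\begin{theorem}\label{theorem 1}[Theorem \ref{thm: AF}]
Let $(X,\omega)$ be a Hermitian manifold of dimension $n$, compact or not, and let $2\leq m\leq n$. Let $\gamma_1,\dots,\gamma_m$ be $m$-positive currents, put $T=\gamma_3\wedge\cdots\wedge\gamma_m\wedge\omega^{n-m}$, and let $\mu$ be a positive Radon measure. If
$$\gamma_1^2\wedge T\geq f\mu,\qquad \gamma_2^2\wedge T\geq g\mu$$
for non-negative Borel functions $f,g$, then
$$\gamma_1\wedge\gamma_2\wedge T\geq\sqrt{fg}\,\mu .$$
More generally, for any $m$-positive currents $\alpha_1,\dots,\alpha_N$, the matrix of $\mu$-densities of the measures $\alpha_a\wedge\alpha_b\wedge T$ has at most one positive eigenvalue at $\mu$-almost every point.
\end{theorem}

Iterating Theorem \ref{theorem 1} gives \eqref{eq: old}, and in fact the same inequality with any number of factors frozen (Corollary \ref{cor: frozen}). Conversely, where \eqref{eq: old} is available it yields the case $\gamma_3=\cdots=\gamma_m$, which covers $m\leq3$ (see Example \ref{exa: concave}). To our knowledge the general case is new even for continuous plurisubharmonic functions in $\C^n$, $n\geq 4$. It contains the Alexandrov-Fenchel inequality for convex bodies (Example \ref{exa: bodies}). The restriction to non-$m$-polar products is necessary, by the example in \cite[Section 5]{DL15}.

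Since the inequality holds for every Hermitian metric, one may expect the same of the uniqueness theorem of \cite{DL15}. This is known for $L^p$ densities bounded below by a positive constant (see \cite{KN19,PSWZ25}). We show that it is false in general, and that the lower bound cannot be weakened to positivity almost everywhere.

\begin{theorem}\label{theorem 2}[Theorem \ref{thm: nonuniqueness}]
Let $m\leq n$ and $2m\geq n+3$, for instance $m=n\geq3$. There exist a compact Hermitian manifold $(X,\omega)$ of dimension $n$ and smooth $\omega$-plurisubharmonic functions $u_+,u_-$ such that $u_+-u_-$ is not constant and
$$(\omega+dd^cu_+)^m\wedge\omega^{n-m}=(\omega+dd^cu_-)^m\wedge\omega^{n-m}=f\omega^n,$$
where $f>0$ outside two real hypersurfaces.
\end{theorem}

We do not know whether uniqueness can fail when $2\leq m\leq (n+2)/2$.

The obstacle in Theorem \ref{theorem 1} is that the densities of smooth approximants oscillate, so the inequality does not pass to weak limits. We remove the oscillation by solving a linear equation. To show that the correction is small, we add to the coefficients of that equation a small multiple of solutions to auxiliary Hessian equations.

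Several ingredients are borrowed. The auxiliary equations are those of Berman's zero temperature limit \cite{Ber19}, and they also appear in \cite{DL15}, from which we take the passage from global to local. Linear elliptic operators enter the proofs of the Alexandrov-Fenchel inequality in \cite{Gr90,SvH19}. Our limiting argument is similar in spirit to the stability of Bochner inequalities in \cite{AGS15}. The continuity of $(dd^c\f)^2$ in the energy norm is as in \cite{Bl04}, and the torsion estimates are due to Ko{\l}odziej and Nguyen \cite{KN16,KN23}.

Section \ref{Prel} collects the results that we quote. Theorem \ref{theorem 1} is proved in Section \ref{Ineq} and Theorem \ref{theorem 2} in Section \ref{Uniq}. Section \ref{Examples} compares the new inequality with older ones.

\section{Preliminaries}\label{Prel}
Throughout, $(X,\omega)$ is a connected Hermitian manifold of dimension $n$, and $2\leq m\leq n$.

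\subsection{$m$-subharmonic functions}
Let $S_k$ be the $k$-th elementary symmetric polynomial. Put $\Gamma_k=\{\lambda: S_1(\lambda)>0,\dots,S_k(\lambda)>0\}$, and let $\lambda|a$ be the vector $\lambda$ with its $a$-th entry deleted. Recall that $\lambda\in\Gb_{k+1}$ implies $\lambda|a\in\Gb_k$.

A real $(1,1)$-form belongs to $\Gamma_m$ (or $\Gb_m$) if its eigenvalues with respect to $\omega$ do so at each point. These are convex cones, and $\Gb_m$ contains the semipositive forms. We write $\gamma\preceq\gamma'$ if $\gamma'-\gamma\in\Gb_m$.

\begin{lem}\cite{Ga59}\label{lem: Garding}
\begin{enumerate}[i)]
\item If $\gamma_1,\dots,\gamma_m\in\Gb_m$, then $\gamma_1\wedge\cdots\wedge\gamma_m\wedge\omega^{n-m}\geq0$. In particular this product is monotone with respect to $\preceq$.
\item Let $\theta,\gamma_3,\dots,\gamma_m\in\Gamma_m$ and $T=\gamma_3\wedge\cdots\wedge\gamma_m\wedge\omega^{n-m}$. Then $\theta^2\wedge T>0$ and the $(n-1,n-1)$-form $\theta\wedge T$ is positive definite. Moreover, for any real $(1,1)$-form $\beta$,
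$$\beta\wedge\theta\wedge T=h\,\theta^2\wedge T\quad\Longrightarrow\quad\beta^2\wedge T\leq h^2\,\theta^2\wedge T.$$
\end{enumerate}
\end{lem}

\begin{defi}
Let $\chi\in\Gb_m$ be a smooth form. A function $u$ is $\chi$-$m$-subharmonic ($\chi$-$m$-sh) if it is locally the sum of a smooth and an $\omega$-subharmonic function (a subsolution of $dd^cv\wedge\omega^{n-1}=0$), and
$$(\chi+dd^cu)\wedge\gamma_2\wedge\cdots\wedge\gamma_m\wedge\omega^{n-m}\geq0$$
for all smooth $\gamma_i\in\Gamma_m$. We then call $\chi+dd^cu$ an $m$-positive current. For $\chi=0$ we say that $u$ is $m$-sh.
\end{defi}

We use the following facts from \cite{KN23} (see also \cite{KN25,PSWZ25}, and \cite{LN15} for K\"ahler metrics). If $\gamma_i=\chi_i+dd^cu_i$ are $m$-positive with $u_i$ locally bounded, then $\gamma_1\wedge\cdots\wedge\gamma_m\wedge\omega^{n-m}$ is a positive Radon measure. It is symmetric, multilinear and local in the $\gamma_i$, and it vanishes on $m$-polar sets. It is weakly continuous along decreasing sequences of uniformly bounded potentials \cite[Lemma 5.1]{KN23}.

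For unbounded $u_i$ put $O_k=\bigcap_i\{u_i>-k\}$. By quasi-continuity \cite[Theorem 4.9]{KN23} and the argument of \cite{BT87}, the restriction to $O_k$ of the product of the currents $\chi_i+dd^c\max(u_i,-l)$ does not depend on $l\geq k$. The \emph{non-$m$-polar product} is the $\sigma$-finite measure that has these restrictions and vanishes outside $\bigcup_kO_k$. For potentials in $\EcXo$ it is the product used in \cite{DL15}.

The \emph{$\mu$-density} of a measure is the Radon-Nikodym derivative of its absolutely continuous part with respect to $\mu$. We write $\|\sigma\|$ for the total variation of a signed measure $\sigma$.

\subsection{$\omega$-$m$-subharmonic functions}
Now let $X$ be compact. Put $\omega_u=\omega+dd^cu$, $H_m(u)=\omega_u^m\wedge\omega^{n-m}$, and
$$\Capm(E)=\sup\Big\{\int_EH_m(u)\ :\ u \text{ is $\omega$-$m$-sh},\ -1\leq u\leq0\Big\}.$$
The next result rests on the estimates of \cite{DK17,Sz18}.

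\begin{thm}\cite[Section 3]{KN16}\label{thm: smooth}
For every $L>0$ and every smooth positive volume form $\Omega$ there is a smooth $\omega$-$m$-sh function $v$ with $H_m(v)=e^{Lv}\Omega$. Every $\omega$-$m$-sh function is the limit of a decreasing sequence of smooth ones.
\end{thm}
The first assertion reduces to the case $L=1$ on replacing $\omega$ by $L\omega$. See also \cite[Theorem 1.7]{GL23} and its proof.

\begin{prop}\cite[Section 4]{KN23}\label{prop: cap}
One has $\Capm(X)<\infty$. If $\omega$-$m$-sh functions $w_j$ decrease to a bounded function $w$, then $\Capm(\{w_j-w>t\})\to0$ for every $t>0$.
\end{prop}
In \cite{KN23} this is stated for the local capacity. The global statement follows from a finite covering by coordinate balls, on each of which $\omega\leq dd^c\rho$ for some smooth $\rho$.

\section{An Alexandrov-Fenchel inequality for mixed Hessian measures}\label{Ineq}
We begin with estimates for smooth forms, then prove the inequality for bounded $\omega$-$m$-sh functions, and localize at the end. The manifold $X$ is compact until Theorem \ref{thm: AF}.

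Up to the constant, the first lemma is \cite[Lemma 2.2]{KN23}. We include a short proof. For a set of indices $J$ write $\lambda_J=\prod_{a\in J}\lambda_a$.

\begin{lem}\label{lem: symmetric}
Let $\lambda\in\Gb_{k+1}\subset\R^p$, $0\leq k<p$, $|J|=k$ and $a\notin J$. Then
$$\lambda_J^2\leq(k+1)S_k(\lambda|a)S_k(\lambda).$$
In particular $|\lambda_J|\leq C_pS_k(\lambda)$.
\end{lem}
\begin{proof}
Put $D_k=S_k^2-S_{k-1}S_{k+1}$, so that $D_0=1$. For $k\geq1$ and every real vector $y$ we have
$$(k+1)D_k(y)=S_k(y)^2+\sum_by_b^2D_{k-1}(y|b).$$
Indeed, consider a monomial with $k-l$ squared variables and $2l$ simple ones. Its coefficient in $D_k$ is $c_l=\binom{2l}{l}-\binom{2l}{l+1}=\frac1{l+1}\binom{2l}{l}$. Its coefficients in the two terms on the right are $(l+1)c_l$ and $(k-l)c_l$. By induction, the identity gives $(k+1)D_k(y)\geq\sum_{|I|=k}y_I^2$.

Take $y=\lambda|a$. Since $S_i(\lambda)=S_i(y)+\lambda_aS_{i-1}(y)$, we get
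$$S_k(y)S_k(\lambda)-D_k(y)=S_{k-1}(y)S_{k+1}(\lambda)\geq0.$$
This proves the first claim. The second follows because the numbers $S_k(\lambda|a)$ are non-negative with sum $(p-k)S_k(\lambda)$.
\end{proof}

\begin{defi}
Let $M\geq1$. A gauge of size $M$ is a smooth form $\Theta=c\,\omega+dd^cV$ with $c\in\R$, $|c|+\sup|V|\leq M$ and $\omega\preceq\Theta$. A smooth form $\gamma=c'\omega+dd^cV'$ is controlled by $\Theta$ if $|c'|\leq M$ and $-M\Theta\preceq\gamma\preceq M\Theta$. For a smooth function $\f$ we put
$$\mu_\Theta=\Theta^m\wedge\omega^{n-m},\qquad e_\Theta(\f)=d\f\wedge d^c\f\wedge\Theta^{m-1}\wedge\omega^{n-m},$$
$$E_\Theta(\f)=\int_Xe_\Theta(\f),\qquad\|\f\|_\Theta=\sup|\f|+E_\Theta(\f)^{1/2}.$$
\end{defi}

The function $W=(V-M)/2M$ takes values in $[-1,0]$ and satisfies $\Theta\preceq2M\omega_W$. Hence
\begin{equation}\label{eq: mass}
\mu_\Theta\leq(2M)^m\,\Capm .
\end{equation}
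In particular $\mu_\Theta(X)\leq C$, and so $\|g\f\|_\Theta\leq C\|g\|_{C^1}\|\f\|_\Theta$ for smooth $g$. Writing $\gamma_i=(\gamma_i+M\Theta)-M\Theta$, we also see that controlled forms satisfy
\begin{equation}\label{eq: product}
|\gamma_1\wedge\cdots\wedge\gamma_m\wedge\omega^{n-m}|\leq C\mu_\Theta .
\end{equation}
Here and in the next lemma $C$ depends only on $M$ and $(X,\omega)$.

\begin{lem}\label{lem: parts}
Let $\gamma_1,\dots,\gamma_{m-1}$ be controlled by a gauge $\Theta$ of size $M$. Put $T=\gamma_1\wedge\cdots\wedge\gamma_{m-2}\wedge\omega^{n-m}$ and $R=\gamma_{m-1}\wedge T$. For smooth functions $\f,\p,\eta$ the following hold.
\begin{enumerate}[(a)]
\item $\big|\int_X\f\,dd^c\f\wedge R+\int_Xd\f\wedge d^c\f\wedge R\big|\leq C\int_X\f^2\mu_\Theta$.
\item $\big|\int_X\f\,dd^c\p\wedge R\big|\leq C\|\f\|_\Theta\,E_\Theta(\p)^{1/2}$.
\item $\big|\int_X\eta\,(dd^c\f)^2\wedge T\big|\leq C\|\eta\|_{C^2}\,E_\Theta(\f)$.
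\item If $|\p|\leq M$ and $dd^c\p$ is controlled by $\Theta$, then $E_\Theta(\p)\leq C\int_X|\p|\,\mu_\Theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P$ be a product of $k$ controlled forms. We claim that, for any form $\Psi$ of complementary degree,
\begin{align}
|P\wedge\Psi|&\leq C|\Psi|\,\mu_\Theta&&\text{if }k\leq m-1,\label{eq: t1}\\
|d^c\f\wedge P\wedge\Psi|&\leq C|\Psi|\,e_\Theta(\f)^{1/2}\mu_\Theta^{1/2}&&\text{if }k\leq m-1,\label{eq: t2}\\
|d\f\wedge d^c\f\wedge P\wedge\Psi|&\leq C|\Psi|\,e_\Theta(\f)&&\text{if }k\leq m-2.\label{eq: t3}
\end{align}
By the splitting used for \eqref{eq: product} and by polarization, we may assume that $P=\gamma^k$ with $0\preceq\gamma\preceq C\Theta$. At a given point choose coordinates in which $\omega$ is standard and $\gamma$ is diagonal with eigenvalues $\lambda$. Since $\omega\preceq\Theta$, Lemma \ref{lem: Garding} gives
$$S_k(\lambda)\,\omega^n\leq C\mu_\Theta,\qquad\sum_a|\f_a|^2S_k(\lambda|a)\,\omega^n\leq Ce_\Theta(\f).$$
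Up to the factor $C|\Psi|\omega^n$, the three left-hand sides are bounded by sums of terms
$$|\lambda_J|,\qquad |\f_a||\lambda_J|,\qquad |\f_a||\f_b||\lambda_J|,\qquad\text{where } |J|=k \text{ and } a,b\notin J.$$
Thus \eqref{eq: t1} and \eqref{eq: t2} follow from Lemma \ref{lem: symmetric}. If $k\leq m-2$, that lemma applies to $\lambda|a$ and to $\lambda|b$. It gives $\lambda_J^2\leq CS_k(\lambda|a)S_k(\lambda|b)$, whence \eqref{eq: t3}.

The forms $d\gamma_i$, $d^c\gamma_i$, $dd^c\gamma_i$ are bounded multiples of $d\omega$, $d^c\omega$, $dd^c\omega$. So $dR$ and $dd^cR$ are sums of terms $P\wedge\Psi$ with $k\leq m-1$ and $|\Psi|\leq C$. Likewise $dd^c(\eta T)$ is a sum of such terms with $k\leq m-2$ and $|\Psi|\leq C\|\eta\|_{C^2}$.

The quantity in (a) equals $\frac12\int_X\f^2dd^cR$, and \eqref{eq: t1} applies. For (b) we write
$$\int_X\f\,dd^c\p\wedge R=-\int_Xd\f\wedge d^c\p\wedge R+\int_X\f\,d^c\p\wedge dR.$$
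After splitting, $R$ is a bounded combination of positive forms dominated by $C\Theta^{m-1}\wedge\omega^{n-m}$, so the Cauchy-Schwarz inequality bounds the first term. The second is bounded by \eqref{eq: t2}. Since $(dd^c\f)^2=-dd^c(d\f\wedge d^c\f)$, the integral in (c) equals $-\int_Xd\f\wedge d^c\f\wedge dd^c(\eta T)$, and \eqref{eq: t3} applies. Finally, (d) follows from \eqref{eq: product} and from (a) with $R=\Theta^{m-1}\wedge\omega^{n-m}$.
\end{proof}

\begin{lem}\label{lem: convergence}
Let $w_j,a_j,b_j$ be uniformly bounded smooth $\omega$-$m$-sh functions, with $w_j$ decreasing to $w$. Then for every smooth function $g$,
$$\int_Xg\,(a_j-b_j)\,[H_m(w_j)-H_m(w)]\longrightarrow0.$$
\end{lem}
\begin{proof}
For $l\geq j$ the form $\Theta=\omega+\omega_{w_j}+\omega_{w_l}+\omega_{a_j}+\omega_{b_j}$ is a gauge of size independent of $j$ and $l$. By Lemma \ref{lem: parts}(d), $\|g(a_j-b_j)\|_\Theta$ is bounded. Moreover
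$$H_m(w_j)-H_m(w_l)=dd^c(w_j-w_l)\wedge\sum_{p=0}^{m-1}\omega_{w_j}^p\wedge\omega_{w_l}^{m-1-p}\wedge\omega^{n-m}.$$
Parts (b) and (d) of Lemma \ref{lem: parts}, together with \eqref{eq: mass}, give for every $t>0$
\begin{align*}
\Big|\int_Xg(a_j-b_j)[H_m(w_j)-H_m(w_l)]\Big|^2&\leq C\int_X(w_j-w_l)\,\mu_\Theta\\
&\leq C\big(t+\Capm(\{w_j-w>t\})\big).
\end{align*}
Let $l\to\infty$, then $j\to\infty$, and then $t\to0$, using Proposition \ref{prop: cap}.
\end{proof}

Now fix bounded $\omega$-$m$-sh functions $u_1,\dots,u_N$ and smooth $\omega$-$m$-sh functions $u_{i,j}$ decreasing to $u_i$ as $j\to\infty$. Set $u_0=u_{0,j}=0$ and
$$\theta=\sum_{i=0}^N\omega_{u_i},\qquad\theta_j=\sum_{i=0}^N\omega_{u_{i,j}},\qquad\Omega=\theta^m\wedge\omega^{n-m},\qquad\Omega_j=\theta_j^m\wedge\omega^{n-m}.$$
An \emph{interior combination} is a function $w=\sum_{i=0}^Nt_iu_i$ with $t_i>0$ and $\sum t_i=1$. For such $w$ we put $w_j=\sum t_iu_{i,j}$.

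The next lemma is the main technical step. Total variation is not continuous under weak convergence, but the lemma shows that the excess is small in the dual norm of a suitable gauge.

\begin{lem}\label{lem: gauge}
Let $w^1,\dots,w^K$ be interior combinations. There is a constant $M$ with the following property. Let $g_1,\dots,g_K$ be smooth functions, let $\delta>0$, and put
$$\sigma=\sum_sg_sH_m(w^s),\qquad\sigma_j=\sum_sg_sH_m(w_j^s).$$
Then for every large $j$ there is a gauge $\Theta\succeq\theta_j$ of size $M$ such that
$$\Big|\int_X\f\,\sigma_j\Big|\leq\|\sigma\|\sup|\f|+\delta\|\f\|_\Theta,\qquad\forall\f\in C^\infty(X).$$
\end{lem}
\begin{proof}
Fix a small $\kappa>0$. In Steps 1 and 2 the constants do not depend on $\kappa$, $j$ or the $g_s$, and we omit the index $s$ where possible.

\medskip
\noindent{\bf Step 1}: The choice of the gauge.

There is $c>0$ such that $c\,\Omega_j\leq H_m(w_j)\leq\Omega_j$ for all $j$. Hence $H_m(w)=F\Omega$ with $c\leq F\leq1$. Choose a smooth $f$ with $c\leq f\leq1$ and $\int_X|f-F|\,\Omega\leq\kappa$. By Theorem \ref{thm: smooth} there is a smooth $\omega$-$m$-sh function $v=v_j$ such that
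$$H_m(v)=e^{(v-w_j)/\kappa}f\,\Omega_j.$$
Put $\p=v-w_j$ and $q=\p/\kappa$. At a maximum of $\p$ we have $H_m(v)\leq H_m(w_j)\leq\Omega_j$, and at a minimum we have $H_m(v)\geq H_m(w_j)\geq c\,\Omega_j$. Therefore
$$|q|\leq\log(1/c),\qquad|\p|\leq C\kappa.$$
Doing this for each $s$ gives functions $f^s$ and $v^s$, and we define
$$\Theta=\theta_j+\sum_s\omega_{v^s}.$$
For small $\kappa$ this is a gauge whose size $M$ does not depend on $\kappa$, $j$ or the $g_s$. It controls $\omega_v$, $\omega_{w_j}$ and $dd^c\p$.

\medskip
\noindent{\bf Step 2}: Put $\rho_j=f\Omega_j-H_m(w_j)$. We claim that for large $j$
\begin{equation}\label{eq: rho}
\Big|\int_X\f\,\rho_j\Big|\leq C\sqrt\kappa\,\|\f\|_\Theta,\qquad\forall\f\in C^\infty(X).
\end{equation}

With $R=\sum_p\omega_v^p\wedge\omega_{w_j}^{m-1-p}\wedge\omega^{n-m}$, the equation for $v$ reads
\begin{equation}\label{eq: difference}
dd^c\p\wedge R=(e^q-1)f\,\Omega_j+\rho_j.
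\end{equation}
Since $R\geq0$, Lemma \ref{lem: parts}(a) gives $\int_X\p\,dd^c\p\wedge R\leq C\kappa^2$.

The weak limit $\rho=(f-F)\Omega$ of $\rho_j$ satisfies $\|\rho\|\leq\kappa$. Note that $\Omega_j$ is a constant multiple of the Hessian measure of $\frac1{N+1}\sum_iu_{i,j}$. Thus Lemma \ref{lem: convergence} yields $\int_X\p\,(\rho_j-\rho)\to0$ as $j\to\infty$, and so $|\int_X\p\,\rho_j|\leq C\kappa^2$ for large $j$. Multiplying \eqref{eq: difference} by $q$ and integrating, we obtain
$$\int_Xq(e^q-1)f\,\Omega_j\leq C\kappa.$$
As $q$ is bounded, $(e^q-1)^2\leq Cq(e^q-1)$. Hence $\int_X|e^q-1|f\,\Omega_j\leq C\sqrt\kappa$.

On the other hand $E_\Theta(\p)\leq C\kappa$ by Lemma \ref{lem: parts}(d). By Lemma \ref{lem: parts}(b),
$$\Big|\int_X\f\,dd^c\p\wedge R\Big|\leq C\sqrt\kappa\,\|\f\|_\Theta.$$
Now \eqref{eq: rho} follows from \eqref{eq: difference}.

\medskip
\noindent{\bf Step 3}: Conclusion.

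Let $G=\sum_sg_sf^s$, so that $\sigma_j=G\,\Omega_j-\sum_sg_s\rho_j^s$. Since $G$ is continuous and independent of $j$,
$$\int_X|G|\,\Omega_j\longrightarrow\int_X|G|\,\Omega\leq\|\sigma\|+C'\kappa,$$
where $C'$ depends on the $g_s$ but not on $\kappa$. Applying \eqref{eq: rho} to the functions $g_s\f$, we get for large $j$
$$\Big|\int_X\f\,\sigma_j\Big|\leq\|\sigma\|\sup|\f|+C''\sqrt\kappa\,\|\f\|_\Theta,$$
with $C''$ independent of $\kappa$. It remains to choose $\kappa$ so that $C''\sqrt\kappa\leq\delta$.
\end{proof}

We can now extend Lemma \ref{lem: Garding} ii) to currents, for the particular current $\theta$ fixed above.

\begin{prop}\label{prop: Bochner}
Let $T=\omega_{u_{i_1}}\wedge\cdots\wedge\omega_{u_{i_{m-2}}}\wedge\omega^{n-m}$ and $\beta=\sum_{i=0}^Nt_i\omega_{u_i}$, where $|t_i|\leq1$. Put $\nu=\theta^2\wedge T$ and write $\beta\wedge\theta\wedge T=h\nu$, with $|h|\leq1$. Then
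$$\beta^2\wedge T\leq h^2\nu.$$
\end{prop}
\begin{proof}
Let $\beta_j,T_j,\nu_j$ be the corresponding objects for the $u_{i,j}$. The $m$-th powers of linear forms with positive coefficients span the homogeneous polynomials of degree $m$. Hence there are interior combinations $w^s$ and real numbers $a_s,b_s$ such that
$$\beta_j\wedge\theta_j\wedge T_j=\sum_sa_sH_m(w_j^s),\qquad\nu_j=\sum_sb_sH_m(w_j^s),$$
and the same identities hold without the index $j$.

Fix a smooth function $\eta\geq0$ and $0<\vep<1$. The constants below may depend on $\eta$, but not on $\vep$ or $j$.

\medskip
\noindent{\bf Step 1}: A linear equation.

Choose a smooth $g$ with $|g|\leq1$ and $\int_X|h-g|\,\nu\leq\vep$. Put $A=\vep^{-m-1}$ and
$$\sigma_j=\beta_j\wedge\theta_j\wedge T_j-g\nu_j.$$
Apply Lemma \ref{lem: gauge} with $g_s=a_s-gb_s$ and $\delta=\vep/A$. For large $j$ it gives a gauge $\Theta\succeq\theta_j$, of size independent of $\vep$ and $j$, such that
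\begin{equation}\label{eq: sigma}
\Big|\int_X\f\,\sigma_j\Big|\leq\vep\sup|\f|+\frac\vep A\|\f\|_\Theta,\qquad\forall\f\in C^\infty(X).
\end{equation}

Let $\tilde\theta=\theta_j+\vep\Theta$, and let $\tilde T$ be obtained from $T_j$ by adding $\vep\Theta$ to each of its first $m-2$ factors. These perturbed forms lie in $\Gamma_m$. After a fixed enlargement of $M$ they are controlled by $\Theta$, and so is $\beta_j$. Moreover
\begin{equation}\label{eq: elliptic}
\tilde\theta\wedge\tilde T\geq\vep^{m-1}\,\Theta^{m-1}\wedge\omega^{n-m}.
\end{equation}
Put $\tilde\nu=\tilde\theta^2\wedge\tilde T$ and $\tilde\sigma=\beta_j\wedge\tilde\theta\wedge\tilde T-g\tilde\nu$. Since $-\tilde\theta\preceq\beta_j\preceq\tilde\theta$, we have $|\tilde\sigma|\leq2\tilde\nu$. By \eqref{eq: mass} and \eqref{eq: product}, $\tilde\nu(X)\leq C$ and
\begin{equation}\label{eq: perturbation}
\|\tilde\nu-\nu_j\|+\|\tilde\sigma-\sigma_j\|+\|\beta_j^2\wedge(\tilde T-T_j)\|\leq C\vep.
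\end{equation}

Consider the linear elliptic equation
\begin{equation}\label{eq: linear}
A\f\,\tilde\nu-dd^c\f\wedge\tilde\theta\wedge\tilde T=\tilde\sigma.
\end{equation}
By the maximum principle and the Fredholm alternative it has a smooth solution $\f$, and $|A\f|\leq2$. The equation can be rewritten as
$$(\beta_j+dd^c\f)\wedge\tilde\theta\wedge\tilde T=(g+A\f)\,\tilde\nu.$$
Lemma \ref{lem: Garding} ii) therefore gives
\begin{equation}\label{eq: pointwise}
(\beta_j+dd^c\f)^2\wedge\tilde T\leq(g+A\f)^2\,\tilde\nu.
\end{equation}

\medskip
\noindent{\bf Step 2}: The correction is small.

Multiply \eqref{eq: linear} by $\f$ and integrate. By Lemma \ref{lem: parts}(a) and \eqref{eq: elliptic},
\begin{equation}\label{eq: energy}
A\int_X\f^2\,\tilde\nu+\vep^{m-1}E_\Theta(\f)\leq\int_X\f\,\tilde\sigma+\frac C{A^2}.
\end{equation}
The right-hand side is at most $C/A$. Hence
$$E_\Theta(\f)\leq C\vep^2,$$
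and in particular $\|\f\|_\Theta\leq C$. With this bound, \eqref{eq: sigma} and \eqref{eq: perturbation} give the better estimate $|\int_X\f\,\tilde\sigma|\leq C\vep/A$. Returning to \eqref{eq: energy} and using $1/A\leq\vep$, we find
$$\int_X(A\f)^2\,\tilde\nu\leq C\vep.$$

\medskip
\noindent{\bf Step 3}: Passage to the limit.

By Step 2 and Lemma \ref{lem: parts}(b), (c),
$$\Big|\int_X\eta\,dd^c\f\wedge\beta_j\wedge\tilde T\Big|\leq C\vep,\qquad\Big|\int_X\eta\,(dd^c\f)^2\wedge\tilde T\Big|\leq C\vep^2.$$
Step 2 and the Cauchy-Schwarz inequality also give
$$\int_X\eta\,(g+A\f)^2\,\tilde\nu\leq\int_X\eta g^2\,\tilde\nu+C\sqrt\vep.$$
Integrating \eqref{eq: pointwise} against $\eta$ and using \eqref{eq: perturbation}, we obtain for all large $j$
$$\int_X\eta\,\beta_j^2\wedge T_j\leq\int_X\eta g^2\,\nu_j+C\sqrt\vep.$$
Let $j\to\infty$. As $|g^2-h^2|\leq2|g-h|$, we get $\int_X\eta\,\beta^2\wedge T\leq\int_X\eta h^2\,\nu+C\sqrt\vep$. Since $\vep$ and $\eta$ are arbitrary, the proof is complete.
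\end{proof}

From now on $X$ need not be compact.

\begin{thm}\label{thm: AF}
Let $\alpha_1,\dots,\alpha_N,\gamma_3,\dots,\gamma_m$ be $m$-positive currents and let $\mu$ be a positive Radon measure. Put $T=\gamma_3\wedge\cdots\wedge\gamma_m\wedge\omega^{n-m}$, and let $Q_{ab}$ be the $\mu$-density of $\alpha_a\wedge\alpha_b\wedge T$. Then at $\mu$-almost every point the matrix $Q=(Q_{ab})$ has at most one positive eigenvalue, and
$$Q_{ab}^2\geq Q_{aa}Q_{bb},\qquad\forall a,b.$$
\end{thm}
\begin{proof}
The entries of $Q$ are non-negative, so the last inequality follows from the statement on eigenvalues: otherwise a principal $2\times2$ submatrix would be positive definite. The statement on eigenvalues passes to principal submatrices, so we may add currents to the list $\alpha_1,\dots,\alpha_N$. In particular we may assume that it contains the $\gamma_i$.

\medskip
\noindent{\bf Step 1}: Assume that $X$ is compact and $\alpha_a=\omega_{u_a}$ with $u_a$ bounded.

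Add $\alpha_0=\omega$ to the list. We regard $Q$ as a bilinear form on $\R^{N+1}$ and put $e=(1,\dots,1)$. Taking $\mu$-densities in Proposition \ref{prop: Bochner} gives, for each $t\in[-1,1]^{N+1}$ and almost everywhere,
$$Q(t,e)=h\,Q(e,e),\qquad Q(t,t)\leq h^2\,Q(e,e).$$
Hence $Q(t,t)Q(e,e)\leq Q(t,e)^2$. Outside one null set this holds for all rational $t$, and therefore for all $t\in\R^{N+1}$. At a point where $Q(e,e)=0$ we have $Q=0$. At a point where $Q(e,e)>0$, the form $Q$ is non-positive on the hyperplane $\{Q(\cdot,e)=0\}$. In both cases it has at most one positive eigenvalue.

\medskip
\noindent{\bf Step 2}: Assume that $\alpha_a=\chi_a+dd^cu_a$ with $u_a$ locally bounded.

Fix $\vep>0$ and $x\in X$. On a small coordinate ball around $x$ there are quadratic polynomials $\rho_a$ with
$$\chi_a\leq dd^c\rho_a\leq\chi_a+2\vep\omega.$$
The functions $v_a=(u_a+\rho_a)/\vep$ are then bounded and $m$-sh there. Identify this ball with an open subset of a complex torus $Y$. Equip $Y$ with a Hermitian metric, still denoted by $\omega$, that agrees with the given one near the closure of a smaller ball $B\ni x$.

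A small multiple of a cut-off of $\log|z-x|$ is an $\omega$-plurisubharmonic function $G$ on $Y$, smooth outside its pole $x$. Choose a constant $C$ with $v_a-C<G$ near $\partial B$. Let $U_a=\max(v_a-C,G)$ on $B$ and $U_a=G$ on $Y\setminus B$. Then $U_a$ is bounded and $\omega$-$m$-sh on $Y$, and it equals $v_a-C$ near $x$. Thus, near $x$,
$$\vep\,\omega_{U_a}=\alpha_a+\tau_a,\qquad\tau_a\text{ smooth},\quad0\leq\tau_a\leq3\vep\omega.$$
By Step 1, the theorem holds near $x$ for the currents $\alpha_a+\tau_a$, with the factors of $T$ changed accordingly.

Cover $X$ by countably many such neighborhoods. At almost every point we obtain a symmetric matrix $Q^\vep$ with at most one positive eigenvalue. By positivity and multilinearity, each entry of $Q^\vep$ lies between the corresponding entries for the currents $\alpha_a$ and for the currents $\alpha_a+3\vep\omega$. The latter entry is a polynomial in $\vep$ whose coefficients are finite almost everywhere and whose constant term is the former. Hence $Q^{1/k}\to Q$ almost everywhere as $k\to\infty$, and $Q$ has at most one positive eigenvalue.

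\medskip
\noindent{\bf Step 3}: The general case.

On $O_k=\bigcap_a\{u_a>-k\}$ all the measures involved coincide with those of the potentials $\max(u_a,-k)$, so Step 2 applies. The complement of $\bigcup_kO_k$ is $m$-polar, and $Q=0$ almost everywhere on it.
\end{proof}

Theorem \ref{theorem 1} follows: its hypotheses give $Q_{11}\geq f$ and $Q_{22}\geq g$ almost everywhere, while $\gamma_1\wedge\gamma_2\wedge T\geq Q_{12}\,\mu$. We finish with an iterated form of the inequality. Its case $k=m$ is \eqref{eq: old}.

\begin{cor}\label{cor: frozen}
Let $\gamma_1,\dots,\gamma_m$ be $m$-positive currents, let $2\leq k\leq m$, and put $T=\gamma_{k+1}\wedge\cdots\wedge\gamma_m\wedge\omega^{n-m}$. If $\gamma_i^k\wedge T\geq f_i\mu$ with $f_i\geq0$ for $i=1,\dots,k$, then
$$\gamma_1\wedge\cdots\wedge\gamma_k\wedge T\geq(f_1\cdots f_k)^{1/k}\mu.$$
\end{cor}
\begin{proof}
As in Step 3 above, we may assume that the potentials are locally bounded. At almost every point, the $\mu$-densities of the mixed products of the $\gamma_i$ define a symmetric $m$-linear form $D$ on $\R^m$ with non-negative coefficients. Apply Theorem \ref{thm: AF} to combinations of the $\gamma_i$ with non-negative rational coefficients. By continuity, at almost every point $D$ satisfies the Alexandrov-Fenchel inequality for all arguments in $\R^m_{\geq0}$.

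If $D\neq0$, it is positive on $\R^m_{>0}$, and the usual induction applies there. Write $v[p]$ for $p$ copies of $v$, and omit the last $m-k$ arguments. The sequence $p\mapsto D(v_i[p],v_k[k-p])$ is log-concave, so
$$D(v_i[k-1],v_k)^k\geq D(v_i[k])^{k-1}D(v_k[k]).$$
By induction on $k$ we have $D(v_1,\dots,v_k)^{k-1}\geq\prod_{i<k}D(v_i[k-1],v_k)$. Together these give
$$D(v_1,\dots,v_k)^k\geq\prod_{i\leq k}D(v_i[k]).$$
This extends by continuity to $\R^m_{\geq0}$, and we take the standard basis vectors as arguments.
\end{proof}

\section{Non-uniqueness}\label{Uniq}
On a K\"ahler manifold, uniqueness is deduced from \eqref{eq: old} with the help of the comparison principle and the invariance of the total mass (see \cite{Din09b,DL15}). These tools are lost when $d\omega\neq0$, and so is the conclusion.

\begin{thm}\label{thm: nonuniqueness}
Let $m\leq n$ and $2m\geq n+3$. Put $k=n-m+1$ and $l=2m-n-3$. On $X=\PP^{2k+1}\times\PP^l$ there are a Hermitian metric $\omega$ and smooth $\omega$-plurisubharmonic functions $u_\pm$ such that $H_m(u_+)=H_m(u_-)$ and $u_+-u_-$ is not constant. The forms $\omega_{u_\pm}$ are positive definite outside two smooth real hypersurfaces.
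\end{thm}
\begin{proof}
Note that $2k+1+l=n$ and $k+l=m-2$.

\medskip
\noindent{\bf Step 1}: Reduction to one variable.

Write points of $\PP^{2k+1}$ as $[z:\zeta]$ with $z,\zeta\in\C^{k+1}$. On $\{z\neq0,\ \zeta\neq0\}$ put
$$x=\log\frac{|z|^2}{|\zeta|^2},\qquad\alpha=dd^c\log|z|^2,\qquad\alpha'=dd^c\log|\zeta|^2,\qquad\tau=dx\wedge d^cx.$$
This set is a $\C^*$-bundle over $\PP^k\times\PP^k$. The forms $\alpha,\alpha',\tau$ are semipositive of ranks $k,k,1$, and their sum is positive definite. Moreover $dd^cx=\alpha-\alpha'$. The Fubini-Study form equals $\ell\alpha+(1-\ell)\alpha'+\ell'\tau$, where $\ell=e^x/(1+e^x)$.

Let $a,b,c$ be smooth positive functions on $\R$ that equal $\ell,1-\ell,\ell'$ for large $|x|$, and let $\omega_0$ be a K\"ahler form on $\PP^l$. Then
$$\omega=a(x)\alpha+b(x)\alpha'+c(x)\tau+\omega_0$$
extends to a Hermitian metric on $X$. We take $a=b=1$ on $I=(-3/2,3/2)$.

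If $q\in C_c^\infty(I)$, then $u=\int_0^xq$ extends to a smooth function on $X$. Over $I$, the eigenvalues of $\omega_u$ with respect to $\omega$ are
\begin{equation}\label{eq: eigenvalues}
1+q'/c\ \ (\text{once}),\qquad1+q\ \ (k\text{ times}),\qquad1-q\ \ (k\text{ times}),\qquad1\ \ (l\text{ times}),
\end{equation}
and elsewhere $\omega_u=\omega$. Their $m$-th symmetric function is
\begin{equation}\label{eq: Sm}
F(q^2)+\frac{q'}{c}\,G(q^2).
\end{equation}
Here $F(y)$ is the coefficient of $t^m$ in $(1+2t+(1-y)t^2)^k(1+t)^{l+1}$, and $G(y)$ is the coefficient of $t^{m-1}$ in $(1+2t+(1-y)t^2)^k(1+t)^l$.

For $y\in[0,1]$ the polynomial $1+2t+(1-y)t^2$ dominates $1+t$ coefficientwise. Since $k+l=m-2$, it follows that $F'\leq-1$ and $G'\leq-1$ on $[0,1]$. Also $G(1)=0$ for degree reasons. Thus $G(y)=(1-y)G_1(y)$, where $G_1$ is a polynomial with $G_1\geq1$ on $[0,1]$.

\medskip
\noindent{\bf Step 2}: The choice of $c$ near $[-1,1]$.

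Let $\Lambda$ be a large constant. Put $s=(x^3-3x)/2$, and put $r=\exp(-\Lambda/(1-x^2))$ for $|x|<1$ and $r=0$ otherwise. On $I$ we have
\begin{equation}\label{eq: sr}
1-s^2=\frac{(1-x^2)^2(4-x^2)}{4},\qquad(1-x^2)^2\,r'=\frac{4\Lambda\,sr}{3-x^2}.
\end{equation}
The smooth functions $r/(1-x^2)^2$ and $r'$ tend to $0$ uniformly as $\Lambda\to\infty$. So for large $\Lambda$ we have $|s\pm r|<1$ on $I\setminus\{-1,1\}$.

Let $y_\pm=(s\pm r)^2$, so that $y_+-y_-=4sr$. Then
$$F(y_-)-F(y_+)=4sr\,\Phi,\qquad G(y_-)-G(y_+)=4sr\,\Psi,$$
where $\Phi$ and $\Psi$ are the averages of $-F'$ and $-G'$ between $y_-$ and $y_+$. They are smooth on $I$ and lie between $1$ and a constant independent of $\Lambda$.

The expression $G(y_+)+G(y_-)-2G(s^2)$ is a polynomial in $s$ and $r$ divisible by $r^2$. By \eqref{eq: sr}, the function
$$B=\frac{G(y_+)+G(y_-)}{(1-x^2)^2}=\frac{4-x^2}{2}\,G_1(s^2)+O\Big(\frac{r^2}{(1-x^2)^2}\Big)$$
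is therefore smooth on $I$, and $B\geq1/2$ for large $\Lambda$. Define
$$c_0=\frac{\Lambda B}{(3-x^2)\Phi}-\frac{s'\Psi}{\Phi},$$
and fix $\Lambda$ so large that $c_0>|s'|+|r'|$ on $I$. By \eqref{eq: sr},
\begin{align*}
c_0\,[F(y_-)-F(y_+)]&=r'\,[G(y_+)+G(y_-)]+s'\,[G(y_+)-G(y_-)]\\
&=(s'+r')G(y_+)-(s'-r')G(y_-).
\end{align*}
This says that, for $c=c_0$, the expression \eqref{eq: Sm} takes the same value for $q=s+r$ and for $q=s-r$.

\medskip
\noindent{\bf Step 3}: Conclusion.

Let $p=\vartheta s$, where $\vartheta\in C_c^\infty(I)$, $0\leq\vartheta\leq1$, and $\vartheta=1$ near $[-1,1]$. Using a partition of unity, choose $c$ equal to $c_0$ near $[-1,1]$ and to $\ell'$ for large $|x|$, with $c>|p'|+|r'|$ everywhere. Put
$$u_\pm=\int_0^x(p\pm r).$$
The eigenvalues \eqref{eq: eigenvalues} are non-negative, and they are positive outside $\{x=1\}\cup\{x=-1\}$. On $\{|x|\leq1\}$ we have $H_m(u_+)=H_m(u_-)$ by Step 2. Elsewhere $u_+-u_-$ is locally constant, so the two measures agree there too. Finally, $u_+-u_-=2\int_0^xr$ is not constant.
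\end{proof}

\section{Two examples}\label{Examples}
The first example shows what \eqref{eq: old} does and does not give through concavity.

\begin{exa}\label{exa: concave}
For currents $\alpha_a$ with bounded potentials, let $P(t)$ be the $\mu$-density of $(\sum t_a\alpha_a)^m\wedge\omega^{n-m}$ at a typical point. By \eqref{eq: old}, $P^{1/m}$ is concave on the positive orthant. Hence the Hessian of $P$ has at most one positive eigenvalue there, which is Theorem \ref{theorem 1} for $\gamma_3=\cdots=\gamma_m$.

Concavity does not imply the general case. Consider
$$P(t_1,t_2)=4t_1t_2(t_1^2+t_1t_2+t_2^2)=\sum_{i=0}^4\binom4i a_it_1^{4-i}t_2^i.$$
Since $P(1+t,1-t)=4(3-2t^2-t^4)$ is concave in $t$, the function $P^{1/4}$ is concave on the quadrant. But $a_2^2=4/9<1=a_1a_3$. By Theorem \ref{theorem 1}, this polynomial cannot occur on a set of positive measure.
\end{exa}

The second shows that on sets of volume zero Theorem \ref{theorem 1} is more than an inequality for matrices.

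\begin{exa}\label{exa: bodies}
Let $K_1,\dots,K_n\subset\R^n$ be convex bodies with support functions $h_i$, and put $u_i(z)=h_i({\rm Re}\,z)$. The real Monge-Amp\`ere measure of a support function is the volume of the body times the Dirac mass at the origin. By polarization,
$$dd^cu_1\wedge\cdots\wedge dd^cu_n=c_n\,V(K_1,\dots,K_n)\,\mu,$$
where $V$ is the mixed volume, $c_n>0$ is a dimensional constant, and $\mu$ is the Lebesgue measure on $i\R^n$. For these functions Theorem \ref{theorem 1} is the classical inequality
$$V(K_1,K_2,K_3,\dots,K_n)^2\geq V(K_1,K_1,K_3,\dots,K_n)\,V(K_2,K_2,K_3,\dots,K_n).$$
\end{exa}

\end{document}
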